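\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{hyperref}

\title{Knapsack for wreath products by counting visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20F10}
\keywords{knapsack, wreath products, semilinear sets, Presburger arithmetic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\ord}{ord}
\newcommand{\KP}{\textup{\textsc{KP}}}
\newcommand{\ExpEq}{\textup{\textsc{ExpEq}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DHB}{H_3(\Z)}
\newcommand{\sh}[2]{{}^{#1}{#2}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Ganardi, K\"onig, Lohrey, and Zetzsche proved that a wreath product of two
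knapsack-semilinear groups is knapsack-semilinear. We give a short proof. After
a rewriting step, every power writes a single group element along its path. It
then suffices to count how often each power visits a given point, and the
solution set is described by one Presburger formula built from one equation over
each factor. The same formula yields their decidability criterion. We also give
short, independent proofs of their undecidability and $\NP$-completeness
theorems.
\end{abstract}

\maketitle

\section{Introduction}

Myasnikov, Nikolaev, and Ushakov~\cite{MNU} carried the classical knapsack
problem over to an arbitrary finitely generated group: given elements
$g_1,\ldots,g_k,g$, decide whether $g_1^{x_1}\cdots g_k^{x_k}=g$ holds for some
natural numbers $x_1,\ldots,x_k$. In many groups the solutions of such an
equation always form a semilinear set, which can be computed from the equation.
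These groups are called \emph{knapsack-semilinear}. The following results form
the background of this paper.
\begin{itemize}
\item Graph groups~\cite{LZ} and hyperbolic groups~\cite{Loh} are
  knapsack-semilinear. The property passes to finite extensions and graph
  products~\cite{FLZ}.
\item The Heisenberg group $\DHB$ has a decidable knapsack problem, but its large
  direct powers do not~\cite{KLZ}.
\item Ganardi, K\"onig, Lohrey, and Zetzsche~\cite{GKLZ} showed that
  knapsack-semilinearity passes from $G$ and $H$ to the wreath product $G\wr H$.
  Hence it holds for free solvable groups. For infinite knapsack-semilinear $H$,
  they also determined the groups $G$ for which knapsack is decidable in
  $G\wr H$.
\item Figelius, Ganardi, Lohrey, and Zetzsche~\cite{FGLZ} described solution
  sets without quantifier alternation in a setting where $G$ is abelian. They
  deduced that knapsack for free solvable groups is in $\NP$.
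\item Bergstr\"a{\ss}er, Ganardi, and Zetzsche~\cite{BGZ} extended the
  decidability criterion of~\cite{GKLZ} to groups $H$ that need not be
  knapsack-semilinear.
\end{itemize}

Our purpose is a simpler proof of the closure theorem of~\cite{GKLZ} and of the
accompanying decidability criterion. A product in $G\wr H$ moves a cursor through
$H$ and writes elements of $G$ at the points it passes. One has to express that
the elements written at each point cancel. The proof in~\cite{GKLZ} first removes
cursor movements of finite order and then treats moving and stationary powers
separately. It names the possible visits to a point by \emph{addresses}, orders
the addresses, collects them into \emph{clusters}, and takes a union over all
sets of clusters, the \emph{profiles}.

We use none of these steps. In Section~\ref{sec-decidability} we rewrite the
equation as
\[
  (a_1t_1)^{x_1}\cdots(a_mt_m)^{x_m}=1 \qquad (a_i\in G,\ t_i\in H).
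\]
Now the $i$-th power only ever writes $a_i$. A point therefore ends up with the
value $a_1^{z_1}\cdots a_m^{z_m}$, where $z_i$ is the number of visits by the
$i$-th power. The times of these visits form an arithmetic progression, so $z_i$
is definable in Presburger arithmetic. Thus a single knapsack equation over $G$
serves for all points at once.

Several ingredients are known. Comparing cursor positions in Presburger
arithmetic is the basic idea of~\cite{GKLZ}. The conjugation in our rewriting
step is classical and underlies Matthews' conjugacy criterion for wreath
products~\cite{Mat}. Closest to that step is the normalization
in~\cite[Section~4]{BGZ}. It also produces powers $(at)^x$, but with $t$ of
infinite order; stationary powers remain a separate type and are again handled
with addresses. The simplification here comes from using one form for all powers
and counting visits instead of classifying them.

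Two more theorems of~\cite{GKLZ} state that wreath products can destroy
decidability of knapsack, and that knapsack for $G\wr\Z$ is $\NP$-complete when
$G\ne1$ is abelian. Sections~\ref{sec-undecidability} and~\ref{sec-complexity}
contain short proofs of these. Neither is needed for the closure theorem.

\section{Preliminaries}

We write $\N=\{0,1,2,\ldots\}$ and $[i,j]=\{n\in\Z\mid i\le n\le j\}$.
Throughout, $G$ and $H$ are finitely generated groups, and algorithms receive
group elements as words over a fixed finite symmetric generating set. The order
of an element $t$ is $\ord(t)\in\N\cup\{\infty\}$.

A \emph{linear} set has the form $b_0+\N b_1+\cdots+\N b_n$ with
$b_0,\ldots,b_n\in\N^k$. Finite unions of linear sets are \emph{semilinear}, and
are represented by listing the vectors involved. A \emph{Presburger formula} is a
first-order formula over $(\N,+,\le,0,1)$. The following is the only external
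result used in Section~\ref{sec-decidability}.

\begin{thm}[Ginsburg and Spanier \cite{GS}]\label{thm-GS}
A subset of $\N^k$ is semilinear if and only if a Presburger formula defines it.
Each kind of description can be computed from the other.
\end{thm}

\section{Knapsack for groups}\label{sec-knapsack}

An \emph{exponent expression} over $G$ is a formal product
$E=h_0g_1^{x_1}h_1\cdots g_k^{x_k}h_k$ with $k\ge0$, \emph{constants} $h_i\in G$,
\emph{bases} $g_i\in G$, and variables $x_i$ ranging over $\N$. It is a
\emph{knapsack expression} if no variable is repeated. For a vector $v$ of values
for the variables, $E(v)\in G$ is the resulting element, and
$\Sol(E)=\{v\mid E(v)=1\}$. We consider three decision problems.
\begin{description}
\item[$\KP(G)$] Given a knapsack expression $E$ over $G$, is $E=1$ solvable?
\item[$\KP(G^*)$] Given $n$ and a knapsack expression $E$ over $G^n$, is $E=1$
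  solvable?
\item[$\ExpEq(G)$] Given exponent expressions $E_1,\ldots,E_n$ over $G$, do the
  equations $E_1=1,\ldots,E_n=1$ have a common solution?
\end{description}
We call $G$ \emph{knapsack-semilinear} if an algorithm computes a semilinear
representation of $\Sol(E)$ from every knapsack expression $E$ over $G$. This
property passes to finitely generated subgroups and implies that $\KP(G)$ is
decidable. An algorithm for $\KP(G)$ in turn solves the word problem, decides
whether $s'=t^js$ for some $j\in\N$, and lets us compute $\ord(t)$ by means of
the equation $t^xt=1$.

The next observation is \cite[Proposition~3.1]{GKLZ}. We need it only for the
decidability criterion and include the argument for completeness.

\begin{prop}\label{prop-expeq}
If one of $\KP(G^*)$ and $\ExpEq(G)$ is decidable, so is the other.
\end{prop}
\begin{proof}
An equation over $G^n$ is a system of $n$ equations over $G$. Conversely, let
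$\KP(G^*)$ be decidable and let $E_1,\ldots,E_n$ be given. If $G$ is a torsion
group, compute a common multiple $e\ge1$ of the orders of all bases and try all
values below $e$. Otherwise fix $a\in G$ of infinite order. Place $E_j$ in the
$j$-th factor of $G^n$, concatenate these expressions, and give every power its
own variable. For each pair of powers that shared a variable, add one more factor
$G$. In this factor the two bases get the entries $a$ and $a^{-1}$, and all other
bases and constants get $1$. This forces the two exponents to be equal.
\end{proof}

\section{Wreath products}

The \emph{support} of a map $f\colon H\to G$ is $\supp(f)=\{h\mid f(h)\ne1\}$.
The maps of finite support form a group $G^{(H)}$ under pointwise multiplication.
Maps with disjoint supports commute. The \emph{wreath product} $G\wr H$ is the
semidirect product $G^{(H)}\rtimes H$ in which $\sh{t}{f}:=tft^{-1}$ is the map
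$h\mapsto f(t^{-1}h)$. In particular, $\supp(\sh{t}{f})=t\,\supp(f)$.

Each element of $G\wr H$ has a unique form $ft$ with $f\in G^{(H)}$ and $t\in H$.
If $G$ and $H$ have decidable word problems, then $t$, $\supp(f)$ and the values
of $f$ can be computed from a word for $ft$. For $n\in\N$ we have
\begin{equation}\label{eq-power}
  (ft)^n=\Bigl(\,\prod_{j=0}^{n-1}\sh{t^j}{f}\Bigr)\,t^n .
\end{equation}
Here and below, products are taken in increasing order of the index.

We identify $a\in G$ with the map that has value $a$ at $1\in H$ and value $1$
elsewhere. Then $\sh{h}{a}$ is the map with value $a$ at $h$ and value $1$
elsewhere. The generators of $G$ and $H$ together generate $G\wr H$, and they all
lie in the set $GH=\{at\mid a\in G,\ t\in H\}$.

\section{Main results}

The two theorems we are mainly concerned with are Theorems~5.5 and~5.4
of~\cite{GKLZ}. Both are proved in Section~\ref{sec-decidability}.

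\begin{thm}\label{thm-semilinear}
For finitely generated groups $G$ and $H$, the wreath product $G\wr H$ is
knapsack-semilinear exactly when $G$ and $H$ are.
\end{thm}

\begin{thm}\label{thm-decidable}
Suppose that $H$ is knapsack-semilinear. If $\KP(G^*)$ is decidable, then so is
$\KP(G\wr H)$. For infinite $H$, the converse holds as well.
\end{thm}

In~\cite{GKLZ}, the restriction to infinite $H$ is made at the start of
Section~5. The converse needs it, as $G=\DHB$ and $H=1$ show.

By Magnus' theorem~\cite{Mag}, the free solvable group $S_{d+1,r}$ of derived
length $d+1$ and rank $r$ embeds into $\Z^r\wr S_{d,r}$. Knapsack equations over
$S_{1,r}=\Z^r$ are linear systems, so Theorems~\ref{thm-GS}
and~\ref{thm-semilinear} give the following by induction, as in~\cite{GKLZ}.

\begin{cor}
Free solvable groups of finite rank are knapsack-semilinear.
\end{cor}

We then turn to the other two theorems. The first was proved in~\cite{GKLZ} for
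large $\ell$ and in~\cite{BGZ} for $\ell=0$. The second is from~\cite{GKLZ}.

\begin{thm}\label{thm-undecidable}
If $G\ne1$ and $\ell\ge0$, then $\KP(G\wr(\DHB\times\Z^\ell))$ is undecidable.
\end{thm}

\begin{thm}\label{thm-NP}
If $G\ne1$ is abelian, then $\KP(G\wr\Z)$ is $\NP$-complete.
\end{thm}

\section{Decidability: Proof of Theorems~\ref{thm-semilinear}
and~\ref{thm-decidable}}\label{sec-decidability}

We first settle the necessity statements. In Theorem~\ref{thm-semilinear}, $G$
and $H$ are finitely generated subgroups of $G\wr H$. In
Theorem~\ref{thm-decidable}, $H$ is infinite and has a decidable word problem.
Given $n$, we can thus compute distinct $h_1,\ldots,h_n\in H$, and
$(a_1,\ldots,a_n)\mapsto\prod_i\sh{h_i}{a_i}$ embeds $G^n$ into $G\wr H$.

From now on, $H$ is knapsack-semilinear and $G$ has a decidable word problem.
This holds in both remaining implications.

\subsection*{Rewriting powers}

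\begin{lem}\label{lem-rewrite}
Given $g\in G\wr H$, one can compute an exponent expression $P$ in one variable,
with all bases in $GH$, such that $P(n)=g^n$ for all $n\in\N$.
\end{lem}
\begin{proof}
Write $g=ft$ and use induction on $|\supp(f)|$. Since
$g^n=u(u^{-1}gu)^nu^{-1}$, we may conjugate $g$ by any element $u$ that we can
compute. The algorithm for $\KP(H)$ tells us which of the following cases holds.

\medskip\noindent
\emph{Case 1.} $|\supp(f)|\le1$. Then $f=\sh{s}{a}$ with $s\in H$ and $a\in G$,
and $s^{-1}gs=a(s^{-1}ts)$ lies in $GH$.

\medskip\noindent
\emph{Case 2.} $\supp(f)$ contains two distinct points $s$ and $t^js$ with
$j\ge1$. Let $a=f(s)$ and $u=\sh{s}{a}$. Then
\[
  u^{-1}gu=\bigl(\sh{s}{a^{-1}}\cdot f\cdot\sh{ts}{a}\bigr)\,t ,
\]
so this conjugation removes the entry $a$ from $s$ and multiplies it onto the
entry at $ts\ne s$. If $ts\in\supp(f)$, the support shrinks. Otherwise the entry
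has just moved from $s$ to $ts$, and we repeat the step with $ts$ and $j-1$ in
place of $s$ and $j$. The support shrinks at the latest when $j=1$, and then
induction applies.

\medskip\noindent
\emph{Case 3.} Otherwise, $\supp(f)$ has at least two points, and no two of them
lie in the same coset $\gen{t}s$. Split $\supp(f)$ into two non-empty parts and
write $f=f_1f_2$ accordingly. For all $i,j$, the maps $\sh{t^i}{f_1}$ and
$\sh{t^j}{f_2}$ have disjoint supports and hence commute. So \eqref{eq-power}
gives
\[
  g^n=(f_1t)^n\,(t^{-1})^n\,(f_2t)^n .
\]
Here $t^{-1}\in GH$, and induction applies to $f_1t$ and $f_2t$.
\end{proof}

Fix a knapsack expression $E$ over $G\wr H$ with $k$ variables. Apply
Lemma~\ref{lem-rewrite} to each of its powers. Then spell out all constants in
the generators, and regard each letter as a power with exponent $1$. This
produces $a_1,\ldots,a_m\in G$ and $t_1,\ldots,t_m\in H$ such that for all
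$v\in\N^k$,
\begin{equation}\label{eq-form}
  E(v)=(a_1t_1)^{x_1}\cdots(a_mt_m)^{x_m}\qquad\text{with } x=\varphi(v).
\end{equation}
Each coordinate of the map $\varphi\colon\N^k\to\N^m$ is either a coordinate
projection or the constant $1$.

\subsection*{Counting visits}
We separate \eqref{eq-form} into a knapsack expression over $G$ and one over $H$:
\[
  A(z)=a_1^{z_1}\cdots a_m^{z_m},\qquad T(x)=t_1^{x_1}\cdots t_m^{x_m}.
\]
After $j$ steps of the $i$-th power, the cursor is at
\[
  p_{i,j}(x)=T(x_1,\ldots,x_{i-1},j,0,\ldots,0).
\]
Every point that is visited thus has the form $T(y)$ with $y\in\N^m$. We count
the visits to $T(y)$ by setting
\begin{align*}
  J_i(x,y)&=\{j\in[0,x_i-1]\mid p_{i,j}(x)=T(y)\},\\
  c(x,y)&=\bigl(|J_1(x,y)|,\ldots,|J_m(x,y)|\bigr).
\end{align*}

\begin{lem}\label{lem-formula}
Let $v\in\N^k$ and $x=\varphi(v)$. Then $E(v)=1$ if and only if
\begin{equation}\label{eq-main}
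  T(x)=1\quad\wedge\quad\forall y\in\N^m\colon\ A(c(x,y))=1 .
\end{equation}
\end{lem}
\begin{proof}
Moving all letters $t_i$ in \eqref{eq-form} to the right gives
$E(v)=f\cdot T(x)$ with
\[
  f=\prod_{i=1}^m\ \prod_{j=0}^{x_i-1}\sh{p_{i,j}(x)}{a_i}.
\]
At the point $T(y)$, the factor with indices $i,j$ has value $a_i$ if
$j\in J_i(x,y)$ and value $1$ otherwise. Hence $f(T(y))=A(c(x,y))$. At a point
not of the form $T(y)$, all factors have value $1$.
\end{proof}

\begin{lem}\label{lem-count}
One can compute Presburger formulas for the relations $T(x)=1$ and $c(x,y)=z$.
Moreover, for fixed $x$, the vector $c(x,y)$ takes at most $3^m$ values.
\end{lem}
\begin{proof}
The relation $T(x)=T(y)$ is the knapsack equation
\[
  t_1^{x_1}\cdots t_m^{x_m}(t_m^{-1})^{y_m}\cdots(t_1^{-1})^{y_1}=1
\]
over $H$, so we can compute a Presburger formula for it. By substitution we get
formulas for $T(x)=1$ and for $j\in J_i(x,y)$.

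Let $J=J_i(x,y)$. The condition $p_{i,j}(x)=T(y)$ has the form $t_i^j=h$, where
$h$ does not depend on $j$. If $\ord(t_i)=\infty$, then $|J|\in\{0,1\}$, and we
put $r=1$. If $\ord(t_i)=r<\infty$, then $J$ is empty or is the intersection of
$[0,x_i-1]$ with a residue class modulo $r$, so
$|J|\in\{0,\lfloor x_i/r\rfloor,\lceil x_i/r\rceil\}$. This gives the bound
$3^m$. In both cases $J$ is an arithmetic progression with difference $r$.
Therefore $|J|=z_i$ is equivalent to
\[
  (J=\emptyset\ \wedge\ z_i=0)\quad\vee\quad
  (J\ne\emptyset\ \wedge\ \min J+r z_i=\max J+r).
\]
This is a Presburger condition, because $r$ is a computable constant and the
minimum and maximum of $J$ are first-order definable from $j\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-semilinear}]
If $G$ is knapsack-semilinear, we can compute a Presburger formula for $A(z)=1$.
By Lemma~\ref{lem-count}, condition \eqref{eq-main} with $x=\varphi(v)$ then
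becomes a Presburger formula in $v$. It defines $\Sol(E)$ by
Lemma~\ref{lem-formula}, and Theorem~\ref{thm-GS} converts it into a semilinear
representation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-decidable}]
Let $q=3^m$ and let $S$ be the set of all tuples
$(z^{(1)},\ldots,z^{(q)})\in(\N^m)^q$ that satisfy
\[
  \exists v\colon\ T(\varphi(v))=1\ \wedge\
  \forall y\ \bigvee_{l=1}^{q}c(\varphi(v),y)=z^{(l)} .
\]
By Lemma~\ref{lem-count}, we can compute a semilinear representation of $S$. The
equation $E=1$ is solvable if and only if some tuple in $S$ satisfies
\begin{equation}\label{eq-system}
  A(z^{(1)})=1,\ \ldots,\ A(z^{(q)})=1 .
\end{equation}
Indeed, a witness $v$ for such a tuple solves $E=1$ by Lemma~\ref{lem-formula}.
Conversely, a solution $v$ yields such a tuple: list the at most $q$ values of
$c(\varphi(v),\cdot)$, with repetitions if necessary.

For each linear set $b_0+\N b_1+\cdots+\N b_n$ of $S$, substitute
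$b_0+\lambda_1b_1+\cdots+\lambda_nb_n$ for the tuple in \eqref{eq-system}. Since
$a^{e_0+e_1\lambda_1+\cdots+e_n\lambda_n}
=a^{e_0}(a^{e_1})^{\lambda_1}\cdots(a^{e_n})^{\lambda_n}$, the result is an
instance of $\ExpEq(G)$ in the variables $\lambda_1,\ldots,\lambda_n$. If
$\KP(G^*)$ is decidable, Proposition~\ref{prop-expeq} decides these finitely many
instances.
\end{proof}

\section{Undecidability: Proof of Theorem~\ref{thm-undecidable}}
\label{sec-undecidability}

Let $H=\DHB$. Since $G\wr H$ is a subgroup of $G\wr(H\times\Z^\ell)$, it suffices
to treat $\ell=0$. The group $H$ has generators $\alpha,\beta$ with central
commutator $\gamma$. Every element has a unique form $\alpha^i\beta^j\gamma^l$,
and $\alpha^x\beta^y\alpha^{-x}\beta^{-y}=\gamma^{xy}$ for $x,y\in\Z$.

A \emph{constraint} is a condition $Y\in XR$. Here each of $X,Y$ is a variable
over $H$ or the constant $1$, and $R$ is a product of constants and cyclic
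subgroups. Such an $R$ is the set of values of a knapsack expression, since
$\gen{g}$ is the set of values of $g^x(g^{-1})^y$. The route through constraints
and the following lemma are due to~\cite{BGZ}, where they are phrased in terms of
positive existential formulas over the Cayley graph.

\begin{lem}\label{lem-hilbert}
It is undecidable whether a finite system of constraints is satisfiable.
\end{lem}
\begin{proof}
By Matiyasevich's theorem~\cite{Mati}, solvability over $\Z$ is undecidable for
systems of equations of the forms $x=1$, $z=x+y$ and $z=xy$. Represent an integer
variable $x$ by a variable $X\in\gen{\alpha}$, with $X=\alpha^x$. Then $x=1$
becomes $X\in\{\alpha\}$. Let
$L=\gen{\alpha^{-1}\beta}\gen{\gamma}=\{\alpha^i\beta^j\gamma^l\mid i+j=0\}$.
For $X=\alpha^x$, $Y=\alpha^y$ and new variables $Q,P,C$, the six constraints
\[
  Q\in\gen{\beta}\cap YL,\qquad
  P\in X\gen{\beta}\cap Q\gen{\alpha}\gen{\gamma},\qquad
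  C\in\gen{\gamma}\cap P\gen{\alpha}\gen{\beta}
\]
have the unique solution $Q=\beta^y$, $P=\alpha^x\beta^y$, $C=\gamma^{xy}$. For
$Z=\alpha^z$, the equation $z=x+y$ now becomes $Z\in PL$, and $z=xy$ becomes
$C\in Z\beta\gen{\alpha}\beta^{-1}$.
\end{proof}

We reduce this problem to $\KP(G\wr H)$. Given constraints $Y_i\in X_iR_i$ for
$i\in[1,n]$, form a knapsack expression $W=U_0E_1U_1\cdots E_nU_n$ over $H$, where
$E_i$ has value set $R_i$ and each $U_i$ has value set
$\gen{\alpha}\gen{\beta}\gen{\gamma}=H$. Label the start of $W$ with $1$, the
position just before $E_i$ with $X_i$, and the position just after $E_i$ with
$Y_i$. Once exponents are chosen, the \emph{value} of a position is the value of
the prefix of $W$ ending there. As the $U_i$ can take any values, the system is
satisfiable if and only if $W=1$ has a solution in which equally labelled
positions have equal values.

As in~\cite{GKLZ}, we test such an equality by writing some $a\in G\setminus\{1\}$
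at one position and $a^{-1}$ at the other. We keep the tests apart by giving each
its own coset. Number the pairs of equally labelled positions by distinct
$r\in[0,N-1]$, for a suitable $N\ge1$. The map
$\psi(\alpha^i\beta^j\gamma^l)=\alpha^{Ni}\beta^j\gamma^{Nl}$ is an injective
endomorphism of $H$, and the cosets $\psi(H)\alpha^r$ are pairwise disjoint. Apply
$\psi$ to all bases and constants of $W$. For the pair numbered $r$, insert
$\sh{\alpha^r}{a}$ at one position and $\sh{\alpha^r}{a^{-1}}$ at the other. If
these positions have values $p$ and $p'$ in $W$, the two factors write $a$ at
$\psi(p)\alpha^r$ and $a^{-1}$ at $\psi(p')\alpha^r$. Nothing else is written in
the coset $\psi(H)\alpha^r$, so the result is trivial there exactly when $p=p'$.
The $H$-component of the new expression is $\psi(W)$. Hence the new expression
can take the value $1$ if and only if the system is satisfiable. This proves
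Theorem~\ref{thm-undecidable}.

\section{Complexity: Proof of Theorem~\ref{thm-NP}}\label{sec-complexity}

\subsection{Membership in NP}
The proof in~\cite{GKLZ} uses automata and compressed words. We sum a geometric
series instead. Passing to Laurent polynomials and grouping terms with equal
exponents are standard tools for equations in these groups, see
e.g.~\cite{KLM}.

Write $G$ additively as a direct sum of cyclic groups, with coordinates in
binary. Identify $G^{(\Z)}$ with the $\Z[X^{\pm1}]$-module $G[X^{\pm1}]$. Then
$G\wr\Z$ consists of pairs with $(f,d)(f',d')=(f+X^df',d+d')$. Consider an
instance of size $n$. Write it as $g_1^{x_1}\cdots g_k^{x_k}=1$, where constants
are treated as powers with the side condition $x_i=1$. Let $g_i=(f_i,d_i)$ and
$L_i=d_1x_1+\cdots+d_ix_i$. The product equals $(F,L_k)$ with
\[
  F=\sum_{i=1}^k X^{L_{i-1}}\sum_{j=0}^{x_i-1}X^{jd_i}f_i .
\]
Let $D=\prod_{d_i\ne0}(1-X^{d_i})$. For $d\ne0$, multiplication by $1-X^d$ is
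injective on $G[X^{\pm1}]$, because no non-empty finite support is invariant
under a shift by $d$. So $F=0$ if and only if $DF=0$, and
\[
  DF=\sum_{d_i\ne0}\bigl(X^{L_{i-1}}-X^{L_i}\bigr)\frac{D}{1-X^{d_i}}\,f_i
    \;+\;\sum_{d_i=0}x_iX^{L_{i-1}}Df_i .
\]
The Laurent polynomials $\frac{D}{1-X^{d_i}}f_i$ and $Df_i$ do not depend on $x$.
Their exponents have absolute value $O(n)$ and their coefficients have $O(n)$
bits. In polynomial time we can therefore expand
\[
  DF=\sum_{j=1}^{N}b_j(x)\,X^{e_j(x)}
\]
with affine maps $b_j\colon\Z^k\to G$ and $e_j\colon\Z^k\to\Z$. This sum vanishes
if and only if $[1,N]$ has a partition such that, in each block, the $e_j(x)$ are
equal and the $b_j(x)$ sum to zero. We guess the partition. Together with $L_k=0$
and the side conditions, it gives a polynomial-size system of linear equations
and congruences in $x\in\N^k$. The congruences become equations after adding
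variables. Solvability over $\N$ of linear systems with binary integer
coefficients is in $\NP$~\cite{Pap}, so $\KP(G\wr\Z)$ is in $\NP$.

\subsection{NP-hardness}
We adapt the tiling that Ushakov and Weiers~\cite{UW} use for quadratic equations
over $\Z_2\wr\Z$. The following problem is $\NP$-hard, since it contains
3-partition~\cite{GJ}: given positive integers $s_1,\ldots,s_n,q,B$ in unary with
$\sum_is_i=qB$, can the $s_i$ be divided into $q$ classes of sum $B$ each? Let
$a\in G\setminus\{1\}$, let $t$ generate $\Z$, and consider
\[
  \Bigl(\,\prod_{i=1}^n t^{x_i}(t^{-1})^{y_i}(at)^{s_i}\Bigr)\,
  t^{x_0}(t^{-1})^{y_0}=\bigl((at)^Bt\bigr)^q .
\]
The left side writes $a$ along $n$ freely placed intervals with $s_1,\ldots,s_n$
points, and its cursor can end anywhere. The right side carries $a$ on $q$
intervals with $B$ points each, separated by gaps, and $1$ elsewhere. Since
$\sum_is_i=qB$, the equation is solvable exactly when the former intervals can
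tile the latter, that is, when the required division exists. This proves
Theorem~\ref{thm-NP}.

\section{Open problems}

We have not reproved the general decidability criterion of~\cite{BGZ}.
Lemmas~\ref{lem-rewrite} and~\ref{lem-formula} need only decidability of $\KP(H)$
and of the word problem of $G$, and one may ask whether they also shorten the
proof of that criterion.

We have also made no attempt to bound the size of the semilinear representation
in Theorem~\ref{thm-semilinear}. The formula \eqref{eq-main} contains one copy of
a formula for $G$ and $O(m)$ copies of a formula for $H$. However, $m$ depends on
the exponents $j$ in Case~2 of Lemma~\ref{lem-rewrite}, and these can be large
when cyclic subgroups of $H$ are distorted. It would be interesting to know which
complexity bounds \eqref{eq-main} gives for non-abelian $G$ when this distortion
is controlled.

\end{document}
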